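# An inversion theorem for orbital integrals on symmetric and real spherical spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/H$ be a reductive symmetric space. We prove that every semisimple orbital integral on $X$ is an absolutely convergent integral, over the Plancherel spectrum, of $H$-invariant $Z(\mathfrak g)$-finite distributions. Hence these distributions determine the orbital integrals of a test function. For generic orbits the result extends to all real spherical spaces with $H$ reductive.

## 1. Introduction

A real reductive group carries two basic families of invariant distributions, the orbital integrals and the characters, and the former can be expanded in terms of the latter. Such expansions were obtained by Sally and Warner [26] in real rank one, and by Herb [14] and Bouaziz [9] in general. The orbit of the identity gives the Plancherel formula. The other orbits give the density theorem: a test function on which all characters vanish has vanishing semisimple orbital integrals. The $p$-adic counterpart is due to Kazhdan [16].

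On a reductive symmetric space $X=G/H$ the orbital integrals are the invariant measures on the closed $H$-orbits, and the characters are replaced by the $H$-invariant $Z(\mathfrak g)$-finite distributions. In this paper we prove the inversion theorem and the density theorem for all such spaces, with $G$ algebraic.

Results of this kind have been obtained for particular spaces by explicit computation, notably by Faraut [12] for the hyperbolic spaces and by Harinck [13] for $G_{\mathbb C}/G_{\mathbb R}$. For general $X$, the only orbit which to our knowledge has been treated is the base point. This is the Plancherel theorem of Delorme [10] and of van den Ban and Schlichtkrull [3]; see [11] for real spherical spaces. The Paley–Wiener theorems [4], [5] describe the Fourier transforms of distributions which are compactly supported and $K$-finite. An orbital integral in general has neither property, and it need not converge on the Harish-Chandra Schwartz space.

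Over $p$-adic fields, Aizenbud, Gourevitch and Sayag [1] showed that the distributions which are finite under the Bernstein center are dense among all invariant distributions, and they noted that the archimedean analogue is open. We prove that analogue for the closed span of the semisimple orbital integrals. We do not settle it for invariant distributions outside this span; see Section 10.

The main result is Theorem 3.2, and the density theorem is Corollary 3.3. The proof occupies Sections 4–9 and has two steps. First we show that any holonomic distribution of moderate growth on a unimodular real spherical space becomes a distribution vector of $L^2(X)$ after a suitable non-zero invariant differential operator has been applied to it (Theorem 6.2). It then has a spectral decomposition. Next we remove the differential operator. We do not divide by its eigenvalue, which would require contour shifts with estimates uniform in the discrete parameters. Instead we multiply by an invariant polynomial on $X$. This recovers the orbital integral and preserves $Z(\mathfrak g)$-finiteness.

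The idea of using an invariant differential operator to remove unwanted terms occurs in the injectivity proof of [5], in the regularization of Kudla and Rallis [21], and in the work of van den Ban and Kuit [2] on cusp forms. Section 5 rests on Bernstein's functional equation [6], and the integrality argument of Section 4 is in the spirit of Knop [17].

## 2. Notation

By a real algebraic group we mean an open subgroup of the group of real points of a linear algebraic group defined over $\mathbb R$. Its complex Zariski closure is denoted by the corresponding bold letter. Let $G$ be such a group, with $\mathbf G$ connected and reductive, and let $H\subset G$ be a unimodular real algebraic subgroup. We equip $X=G/H$ with an invariant measure $dx$ and put $x_0=eH$.

The space $X$ is a finite covering of a union of components of $\mathbf X(\mathbb R)$, where $\mathbf X=\mathbf G/\mathbf H$. Thus regular functions and algebraic differential operators on $\mathbf X$ make sense on $X$. We call $X$ *real spherical* if a minimal parabolic subgroup of $G$ has an open orbit in it. This is the case if $X$ is *symmetric*, that is, if $H$ is open in the group of fixed points of an algebraic involution $\sigma$.

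Distributions are identified with generalized functions by means of $dx$. For $f\in C_c^\infty(G)$ and a distribution $u$ on $X$ we define a smooth function by
$$(f*u)(x)=\int_G f(g)\,u(g^{-1}x)\,dg .$$

Let $U(\mathfrak g)$ be the complex enveloping algebra, $R$ its right regular action on functions on $G$, and $Z=Z(\mathfrak g)$ its center. An element $z\in Z$ acts on functions on $X$ by
$$(z\psi)(x)=R_z[g\mapsto\psi(gx)](e).$$
We say that $z$ is *non-zero on $X$* if this operator is non-zero, that is, if $z\notin U(\mathfrak g)\mathfrak h$. The differential operators on a smooth connected variety form a domain. Hence a product of such elements is again non-zero on $X$. A distribution $u$ is *$Z$-finite* if $\dim Zu<\infty$.

Fix an embedding $\mathbf G\subset \mathrm{SL}(n,\mathbb C)$ defined over $\mathbb R$. Let $\|g\|$ be the operator norm, and put $\|x\|=\inf\{\|g\|: gx_0=x\}$. For some $d$, the set $\{\|g\|\le r\}$ is covered by $O(r^d)$ left translates of a fixed compact set. Hence
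$$\int_X\|x\|^{-d-1}\,dx<\infty. \tag{2.1}$$

A distribution $u$ on $X$ has *growth of order* $s\in\mathbb R$ if for each compact $\Omega\subset G$ there are constants $C,N$ such that
$$|(f*u)(x)|\le C\,\|f\|_{C^N}\,\|x\|^{s}\qquad(x\in X,\ \operatorname{supp}f\subset\Omega). \tag{2.2}$$
If this holds for some $s$, then $u$ has *moderate growth*.

We call $u$ *holonomic* if its pull-back $\tilde u(g)=u(gx_0)$ generates a holonomic module over the ring $\mathcal D(\mathbf G)$ of algebraic differential operators on $\mathbf G$. For the theory of such modules see [15]. If $u$ is holonomic, then so is $zu$ for all $z\in Z$.

Finally, let
$$L^2(X)=\int^\oplus_{\hat G}\mathcal H_\pi\otimes\mathcal M_\pi\,d\mu(\pi) \tag{2.3}$$
be the abstract Plancherel decomposition. No explicit knowledge of it will be needed.

## 3. The inversion formula

In this section $H$ is reductive, so that $\mathbf X$ is affine. Let $H'\subset G$ be a second reductive algebraic subgroup and let $\chi$ be a unitary character of $H'$. A distribution $u$ is called *equivariant* if $hu=\chi(h)u$ for all $h\in H'$. The principal case is $H'=H$ and $\chi=1$.

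**Definition 3.1.** Let $x\in X$, and let $\mathbf O$ be the $\mathbf H'$-orbit of its image in $\mathbf X$. The orbit $O=H'x$ is called *semisimple* if $\mathbf O$ is Zariski closed. It is called *non-degenerate* if the $\mathbf G$-translates of the conormal space $N_x^*$ of $\mathbf O$ at $x$ are dense in $T^*\mathbf X$.

If $O$ is semisimple, then it is closed in $X$, and the stabilizer $\mathbf H'_x$ is reductive by Matsushima's criterion. Assuming that $\chi$ is trivial on $H'_x$, we define the *orbital integral*
$$u_O(\psi)=\int_{H'/H'_x}\psi(hx)\,\chi(h)^{-1}\,dh,\qquad \psi\in C_c^\infty(X).$$
It is an equivariant distribution. The following is our main theorem.

**Theorem 3.2.** *Let $X$ be real spherical, and let $O$ be a non-degenerate semisimple orbit, with $\chi$ trivial on $H'_x$. There exist a polynomial $\varphi\in\mathbb C[\mathbf X]^{\mathbf H'}$ and, for $\mu$-almost all $\pi$, an equivariant eigendistribution $\Theta_\pi$ of $Z$ on $X$, such that*
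$$u_O(\psi)=\int_{\hat G}(\varphi\,\Theta_\pi)(\psi)\,d\mu(\pi)\qquad(\psi\in C_c^\infty(X)). \tag{3.1}$$
*The integral converges absolutely. The functional $\Theta_\pi$ factors through the $\pi$-component in (2.3), and each $\varphi\,\Theta_\pi$ is equivariant and $Z$-finite.*

For $H'=H$ we shall see in Section 9 that generic orbits are always semisimple and non-degenerate. If $X$ is symmetric, then all semisimple orbits are non-degenerate. This leads to the density theorem, in which one of the cases requires no sphericity.

**Corollary 3.3.** *Let $H$ be reductive, and let $\psi\in C_c^\infty(X)$ be annihilated by all $H$-invariant $Z$-finite distributions.*

*(i) If $X$ is symmetric, then $u_O(\psi)=0$ for every semisimple $H$-orbit $O$.*

*(ii) If $X$ is real spherical, or if some vector in $\mathfrak g/\mathfrak h$ has finite stabilizer in $H$, then $u_O(\psi)=0$ for all $H$-orbits in a non-empty Zariski open subset of $X$.*

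*In these cases the weak closure of the space of invariant $Z$-finite distributions contains the orbital integrals in question and all invariant locally integrable functions.*

## 4. Degenerations and the center

In Sections 4–7 we assume only that $X$ is unimodular and real spherical. We use the polar decomposition and the boundary degenerations of [18], Sect. 5, and [19], Sect. 3, in the following form.

**Proposition 4.1.** *There exist a minimal parabolic subgroup $P=MAN$, an algebraic subtorus $A_1\subset A$, a closed cone $C\subset\mathfrak a_1$, a compact set $\Omega_0\subset G$ and finitely many points $x_j\in X$, such that*
$$X=\bigcup_j\Omega_0\exp(C)\,x_j, \tag{4.1}$$
*and such that the following holds. Let $\mathfrak s$ be the Lie algebra of the stabilizer of some $x_j$, and let $\omega\in C$. Then*
$$\mathfrak s_\omega=\lim_{t\to\infty}e^{t\operatorname{ad}\omega}\mathfrak s$$
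*is the Lie algebra of an algebraic subgroup, and*
$$\mathfrak s_\omega+\operatorname{Lie}(P)=\mathfrak g,\qquad \mathfrak s_\omega\cap\mathfrak a_1=0 .$$

Here $A_1$ is a complement in $A$ to the stabilizer of the points $x_j$, and $C$ is the compression cone. For a symmetric space the proposition reduces to the decomposition $G=KA_{\mathrm q}H$, with $A_1=A_{\mathrm q}$ and $C$ a closed chamber.

Fix $x_j$ and a unit vector $\omega\in C$. Let $\Lambda\subset\mathfrak a_1^*$ be the character lattice of $\mathbf A_1$, and put
$$\Lambda_0=\{\nu\in\Lambda:\nu(\omega)=0\}.$$
Let $\mathfrak a_\omega\subset\mathfrak a_1$ be the annihilator of $\Lambda_0$. The eigenspaces of $\operatorname{ad}\omega$ are exactly the weight spaces of $\mathfrak a_\omega$. Since $\mathfrak s_\omega$ is stable under $\operatorname{ad}\omega$, it is normalized by $\mathfrak a_\omega$. We write $U(\mathfrak g)_\nu$ for the weight spaces of $A_1$ in $U(\mathfrak g)$.

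**Lemma 4.2.** *There is $\delta_1>0$ with the following property. For each non-zero $b\in S(\mathfrak a_\omega)$ there exist $w\in U(\mathfrak g)_0$ and $z\in Z$, non-zero on $X$, such that*
$$z\in bw+U(\mathfrak g)\mathfrak s+\sum_{\nu(\omega)\le-\delta_1}U(\mathfrak g)_\nu . \tag{4.2}$$

**Proof.** Let $\mathbf S$ be the connected subgroup of $\mathbf G$ with Lie algebra $\mathfrak s_{\omega,\mathbb C}$. We first show that $\mathbf G/\mathbf S$ is quasi-affine. The algebra $\mathfrak s_\omega$ is unimodular, being a limit of unimodular algebras. Hence $\mathbf S$ fixes a generator of the line $\bigwedge^{\rm top}\mathfrak s_\omega\subset\bigwedge\mathfrak g$. The stabilizer $\mathbf S_1$ of this vector normalizes $\mathbf S$, and $\mathbf G/\mathbf S_1$ is quasi-affine. The map $\mathbf G/\mathbf S\to\mathbf G/\mathbf S_1$ is a principal bundle for the affine group $\mathbf S_1/\mathbf S$, so it is an affine morphism. The claim follows.

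Let $\mathcal A\subset U(\mathfrak g)_0$ be the commutative algebra generated by $Z$ and $\mathfrak a_\omega$. It acts through $R$ by $\mathbf G$-invariant differential operators on $\mathbf G/\mathbf S$, with kernel
$$J=\mathcal A\cap U(\mathfrak g)\mathfrak s_\omega .$$
Thus $\mathcal A/J$ is a domain. Moreover $b\notin J$, because $\mathfrak a_\omega\cap\mathfrak s_\omega=0$.

Every element of $Z$ is congruent modulo $\mathfrak nU(\mathfrak g)$ to its Harish-Chandra projection in $Z(\mathfrak m+\mathfrak a)$, and the latter algebra is finite over the image of $Z$. Hence there are $z_i\in Z$ with
$$r=b^k+z_{k-1}b^{k-1}+\dots+z_0\in\mathfrak nU(\mathfrak g).$$

We claim that $r\in J$. Let $F\in\mathbb C[\mathbf G/\mathbf S]$ be left $\mathbf N$-invariant. Then $R_rF$ vanishes on $\mathbf P$, since $\mathbf P$ normalizes $\mathbf N$. It is also right $\mathbf S$-invariant. As $\mathbf P\mathbf S$ is dense in $\mathbf G$, we get $R_rF=0$. Such functions $F$ generate $\mathbb C[\mathbf G/\mathbf S]$ as a $\mathbf G$-module, so $R_r$ annihilates all regular functions. By quasi-affineness it is the zero operator, as claimed.

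Now choose a monic equation for $b$ over $Z$, modulo $J$, of minimal degree. Since $\mathcal A/J$ is a domain and $b\notin J$, its constant term is not in $J$. We thus obtain $z\in Z\setminus J$ and $w\in\mathcal A$ with $z-bw\in J$.

The element $z$ is non-zero on $X$. Indeed, otherwise it would belong to $U(\mathfrak g)\,e^{t\operatorname{ad}\omega}\mathfrak s$ for all $t$. By the Poincaré–Birkhoff–Witt theorem these left ideals converge, in each degree of the filtration, to $U(\mathfrak g)\mathfrak s_\omega$. This would give $z\in J$.

Let $\delta_1>0$ be a lower bound for the distances between distinct eigenvalues of $\operatorname{ad}\omega$ on $\mathfrak g$. The element $z-bw$ commutes with $\omega$. It is therefore a sum of products $yY$, where $Y\in\mathfrak s_\omega$ and $y\in U(\mathfrak g)$ are eigenvectors of $\operatorname{ad}\omega$ with opposite eigenvalues $c$ and $-c$. By the definition of $\mathfrak s_\omega$, there is a sum $Y'$ of eigenvectors in $\mathfrak g$ with eigenvalues at most $c-\delta_1$ such that $Y+Y'\in\mathfrak s$. Then $yY\equiv-yY'$ modulo $U(\mathfrak g)\mathfrak s$, and (4.2) follows. $\square$

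## 5. A functional equation

We keep $x_j$ and $\omega$ fixed. For a distribution $u$ and $f\in C_c^\infty(G)$ put
$$F(f,u;a)=(f*u)(ax_j),\qquad a\in A_1 .$$
For $y\in U(\mathfrak g)$ let $y^\flat f(g)=R_y[g'\mapsto f(g'g)](e)$. This defines an algebraic differential operator $y^\flat$ on $G$.

Consider the function $\Phi(g)=(f*u)(gx_j)$. Since $\Phi(ag')=\Phi((ag'a^{-1})a)$, we have
$$R_y\Phi(a)=a^\nu\,F(y^\flat f,u;a)\qquad(y\in U(\mathfrak g)_\nu). \tag{5.1}$$
In particular, a constant coefficient derivative of $F$ with respect to $a$ can be transferred to $f$.

**Lemma 5.1.** *There is $\delta_2>0$ with the following property. For each holonomic distribution $u$ there exist a non-zero $b\in S(\mathfrak a_\omega)$ and finitely many operators $P_\nu\in\mathcal D(\mathbf G)$, indexed by elements $\nu\in\Lambda$ with $\nu(\omega)\le-\delta_2$, such that*
$$R_b\,F(f,u;\cdot)(a)=\sum_\nu a^\nu\,F(P_\nu f,u;a) \tag{5.2}$$
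*for all $f\in C_c^\infty(G)$ and $a\in A_1$.*

**Proof.** The group $\Lambda/\Lambda_0$ is free and non-zero. Choose $\nu_1,\dots,\nu_l\in\Lambda$ representing a basis. After a change of sign we have $\nu_1(\omega)<0$. By adding multiples of $\nu_1$ to the other elements we arrange that $\nu_i(\omega)<0$ for all $i$. Put $\delta_2=-\sum_i\nu_i(\omega)$.

With $t_i=a^{\nu_i}$ we have $\mathbf A_1=(\mathbb C^\times)^l\times\mathbf A_0$, where $\mathbf A_0$ has character lattice $\Lambda_0$. The vector fields $E_i=t_i\partial_i$, where $\partial_i=\partial/\partial t_i$, span $\mathfrak a_\omega$. Let $\mathbf Y=\mathbf A_0\times\mathbf G$.

The generalized function
$$k(a,g)=u(g^{-1}ax_j)$$
is the pull-back of $\tilde u$ by a smooth morphism $\mathbf A_1\times\mathbf G\to\mathbf G$. It therefore generates a holonomic module $\mathcal K$ over $\mathcal D(\mathbf A_1\times\mathbf G)$. By direct image, $\mathcal K$ is also holonomic over $\mathcal D(\mathbb C^l\times\mathbf Y)$.

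We apply Bernstein's theorem [6], in its version for several functions [25]. It asserts that there are a non-zero $b_0\in\mathbb C[s_1,\dots,s_l]$ and an operator $Q\in\mathcal D(\mathbb C^l\times\mathbf Y)[s]$ with
$$b_0(s)\,t^sk=Q\,(t_1\cdots t_l\;t^sk) \tag{5.3}$$
in the module $\mathcal K[s]\,t^s$.

Define a linear map $\varepsilon:\mathcal K[s]\,t^s\to\mathcal K$ by
$$\varepsilon\big(q(s)\,t^sm\big)=q(-E-1)\,m .$$
We have $\partial_i(t^sm)=t^s(s_it_i^{-1}m+\partial_im)$ and $E_i+1=\partial_it_i$. Hence $\varepsilon$ annihilates the image of each $\partial_i$.

Write $Q=\sum_\alpha\partial^\alpha Q_\alpha$ with $Q_\alpha\in\mathbb C[s,t]\otimes\mathcal D(\mathbf Y)$, and apply $\varepsilon$ to (5.3). Only $Q_0$ contributes. With $b=b_0(-E-1)$ we obtain
$$b\,k\in t_1\cdots t_l\cdot\mathbb C[t]\cdot\mathbb C[E]\cdot\mathcal D(\mathbf Y)\,k .$$
Thus $bk$ is a finite sum of terms $a^\nu D_1D_2k$, where $\nu(\omega)\le-\delta_2$, $D_1\in S(\mathfrak a_1)$ and $D_2\in\mathcal D(\mathbf G)$.

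Finally, integrate this identity against $f(g)\,dg$. The operator $D_2$ is transferred to $f$ by transposition, and $D_1$ is transferred by (5.1). This gives (5.2). $\square$

## 6. An estimate

The two preceding lemmas combine to an exact identity.

**Lemma 6.1.** *Let $u$ be holonomic, let $x_j$ and $\omega$ be as above, and let $L>0$. There exist $z\in Z$, non-zero on $X$, and finitely many $P_\nu\in\mathcal D(\mathbf G)$ with $\nu(\omega)<-L$, such that*
$$F(f,zu;a)=\sum_\nu a^\nu\,F(P_\nu f,u;a) \tag{6.1}$$
*for all $f\in C_c^\infty(G)$ and $a\in A_1$.*

**Proof.** Choose $b$ as in Lemma 5.1, and then $z$ and $w$ as in Lemma 4.2. With $\Phi$ as in Section 5 we have $F(f,zu;a)=R_z\Phi(a)$. We treat the three terms in (4.2) separately.

The term in $U(\mathfrak g)\mathfrak s$ annihilates $\Phi$. By (5.1), the last term contributes a sum as in (6.1), with $\nu(\omega)\le-\delta_1$. For the first term, (5.1) gives
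$$R_{bw}\Phi(a)=R_b\,F(w^\flat f,u;\cdot)(a).$$
By Lemma 5.1 this is again such a sum, with $\nu(\omega)\le-\delta_2$.

This proves (6.1) with all $\nu(\omega)\le-\delta$, where $\delta=\min(\delta_1,\delta_2)$. The number $\delta$ does not depend on $u$, and $zu$ is again holonomic. We may therefore apply the result to $zu$ and substitute the identity already obtained. After $k$ steps all exponents satisfy $\nu(\omega)\le-k\delta$. $\square$

**Theorem 6.2.** *Let $X$ be a unimodular real spherical space, and let $u$ be a holonomic distribution of moderate growth on $X$. For each $r>0$ there exists $z\in Z$, non-zero on $X$, such that $zu$ has growth of order $-r$.*

**Proof.** Let $u$ have growth of order $s\ge0$. There is $c>0$ such that
$$\|g\exp(Y)x_j\|=O(e^{c|Y|})\qquad(g\in\Omega_0,\ Y\in\mathfrak a_1). \tag{6.2}$$
Put $L=c(r+s)$.

For each $j$ and each unit vector $\omega\in C$, Lemma 6.1 provides an element $z_{j,\omega}$. The finitely many exponents in (6.1) satisfy $\nu(Y)\le-L|Y|$ for all $Y$ in a conic neighborhood $\Gamma_{j,\omega}$ of $\omega$. The operators $P_\nu$ do not increase supports. Hence (2.2), (6.1) and (6.2) imply that for $f$ supported in a fixed compact set
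$$|F(f,z_{j,\omega}u;\exp Y)|\le C'\,\|f\|_{C^{N}}\,e^{-cr|Y|}\qquad(Y\in\Gamma_{j,\omega}), \tag{6.3}$$
with suitable constants $C'$ and $N$.

By compactness, for each $j$ finitely many of the cones $\Gamma_{j,\omega}$ cover $C\setminus\{0\}$. Let $z$ be the product of the corresponding elements $z_{j,\omega}$, over all $j$. It is non-zero on $X$.

Let $g\in\Omega_0$ and $Y\in\Gamma_{j,\omega}$, and write $z=z'z_{j,\omega}$. Then
$$(f*zu)(g\exp(Y)x_j)=F(f_1,z_{j,\omega}u;\exp Y),$$
where $f_1=(z'^{\,\flat}f)(g\,\cdot)$. The function $f_1$ is supported in a fixed compact set, and its derivatives are bounded by those of $f$, uniformly in $g$. The theorem now follows from (4.1), (6.2) and (6.3). $\square$

## 7. The spectral decomposition

In this section $H'$ may be any closed subgroup of $G$, with a unitary character $\chi$.

**Proposition 7.1.** *Let $u$ be an equivariant holonomic distribution of moderate growth on $X$. There exist $z\in Z$, non-zero on $X$, and for almost all $\pi$ an equivariant eigendistribution $\Theta_\pi$ which factors through the $\pi$-component in (2.3), such that*
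$$(zu)(\psi)=\int_{\hat G}\Theta_\pi(\psi)\,d\mu(\pi)\qquad(\psi\in C_c^\infty(X)), \tag{7.1}$$
*with absolute convergence.*

**Proof.** By Theorem 6.2 and (2.1) we can choose $z$ such that $v=zu$ satisfies
$$\|f*v\|_{L^2}\le C\|f\|_{C^N}$$
for all $f$ supported in a compact neighborhood of $e$. By approximation, $f*v\in L^2(X)$ also for $f$ of class $C^N$ supported in the interior of this neighborhood.

Let $\Delta$ be the sum of the squares of a basis of $\mathfrak g$. It acts on $G$ and on $X$ through the left regular representation, and on $G$ it is elliptic. For large $k$, a local parametrix of $\Delta^k$ gives $\delta_e=\Delta^kf_1+f_2$, with $f_1,f_2$ of class $C^N$ and supported near $e$. Consequently
$$v=\Delta^kv_1+v_2,\qquad v_i=f_i*v\in L^2(X).$$

Since $C_c^\infty(X)$ is nuclear, the theorem of Gelfand and Kostyuchenko applies (see [7], Sect. 1). It asserts that on $C_c^\infty(X)$ the decomposition (2.3) is given by continuous $G$-maps $\psi\mapsto\psi_\pi\in\mathcal H_\pi\otimes\mathcal M_\pi$, defined for almost all $\pi$. With inner products linear in the first variable, put
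$$\Theta_\pi(\psi)=\big((\Delta^k\psi)_\pi,\,(\bar v_1)_\pi\big)+\big(\psi_\pi,\,(\bar v_2)_\pi\big).$$
This is a distribution which factors through $\psi\mapsto\psi_\pi$. Since $Z$ acts by scalars on the smooth vectors of $\pi$, it is an eigendistribution. The formula (7.1) and its absolute convergence follow from the Cauchy–Schwarz inequality.

It remains to prove that $\Theta_\pi$ is equivariant. For a Borel set $B\subset\hat G$, let $p_B$ be the complex conjugate of the corresponding spectral projection in $L^2(X)$. It commutes with $G$. The distribution $v_B=\int_B\Theta_\pi\,d\mu$ is equal to $\Delta^kp_Bv_1+p_Bv_2$. Therefore
$$f*v_B=p_B(f*v)\qquad(f\in C_c^\infty(G)).$$
For $h\in H'$, convolution of $hv$ with $f$ is convolution of $v$ with a right translate of $f$, and likewise for $v_B$. Hence
$$f*(hv_B)=p_B(f*(hv))=\chi(h)\,f*v_B$$
for all $f$, so that $v_B$ is equivariant.

As $B$ was arbitrary, we have $(h\Theta_\pi)(\psi)=\chi(h)\Theta_\pi(\psi)$ almost everywhere, for each fixed $h$ and $\psi$. Let $h$ and $\psi$ run through countable dense sets. By continuity, almost all $\Theta_\pi$ are equivariant. $\square$

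## 8. Multiplication by invariant polynomials

We return to the assumptions of Section 3. Let $O=H'x$ be semisimple, with $\chi$ trivial on $H'_x$.

**Lemma 8.1.** *The distribution $u_O$ is holonomic and of moderate growth.*

**Proof.** The preimage $\tilde{\mathbf O}$ of $\mathbf O$ in $\mathbf G$ is a closed orbit of $\mathbf H'\times\mathbf H$. The pull-back $\tilde u_O$ is a measure, so it is annihilated by the ideal of $\tilde{\mathbf O}$. It is also an eigenvector for the vector fields coming from $\mathfrak h'\oplus\mathfrak h$, and these span the tangent spaces of $\tilde{\mathbf O}$. The characteristic variety is therefore contained in the conormal bundle of $\tilde{\mathbf O}$. Thus $u_O$ is holonomic.

The measure $|\tilde u_O|$ is an invariant measure on a closed semialgebraic submanifold of the space of matrices. Its density with respect to Euclidean volume is continuous and semialgebraic, hence polynomially bounded ([8], Sect. 2.6). By Crofton's formula, the Euclidean volume of the part of this submanifold in a ball of radius $r$ is also polynomially bounded in $r$. For $f$ supported in $\Omega$ we have
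$$|(f*u_O)(gx_0)|\le\|f\|_\infty\,|\tilde u_O|(\Omega^{-1}g),$$
and (2.2) follows. $\square$

**Lemma 8.2.** *Let $O$ be non-degenerate, and let $z\in Z$ be non-zero on $X$. There exists $\varphi\in\mathbb C[\mathbf X]^{\mathbf H'}$ such that $\varphi\cdot zu_O=u_O$.*

**Proof.** Let $D$ be the transpose of the operator defined by $z$ on $X$. It is a non-zero $\mathbf G$-invariant algebraic differential operator on $\mathbf X$, say of order $m$. Its principal symbol is a non-zero $\mathbf G$-invariant function on $T^*\mathbf X$. By non-degeneracy, the restriction of the symbol to $N_x^*$ is a non-zero element
$$p\in S^m(N_x)^{\mathbf H'_x},$$
where $N_x$ is the normal space of $\mathbf O$.

Since $\mathbf H'_x$ is reductive, there is $q\in S^m(N_x^*)^{\mathbf H'_x}$ with $\langle p,q\rangle\ne0$. Let $I\subset\mathbb C[\mathbf X]$ be the ideal of the smooth closed subvariety $\mathbf O$. Then $I^m/I^{m+1}$ is the space of regular sections of the $m$-th symmetric power of the conormal bundle. Thus $q$ determines an $\mathbf H'$-invariant element of $I^m/I^{m+1}$. Since $\mathbf H'$ is reductive, this element lifts to an invariant $\varphi\in I^m$.

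The function $D\varphi$ is constant on $\mathbf O$, and its value is a non-zero multiple of $\langle p,q\rangle$. We normalize $\varphi$ so that this value is $1$. As $\varphi$ vanishes to order $m$ along $O$, and $D$ has order $m$, the Leibniz rule gives
$$D(\varphi\psi)=\psi\,D\varphi=\psi\quad\text{on }O$$
for every test function $\psi$. Hence
$$(\varphi\cdot zu_O)(\psi)=u_O(D(\varphi\psi))=u_O(\psi).\qquad\square$$

**Proof of Theorem 3.2.** By Lemma 8.1, Proposition 7.1 applies to $u_O$. Let $z$ and $\Theta_\pi$ be as in that proposition, and choose $\varphi$ by Lemma 8.2. Then (3.1) is (7.1), applied to the test function $\varphi\psi$.

The distribution $\varphi\Theta_\pi$ is equivariant because $\varphi$ is invariant. Let $V\subset\mathbb C[\mathbf X]$ be the finite dimensional $\mathbf G$-module generated by $\varphi$. Multiplication is a $\mathfrak g$-map from $V\otimes U(\mathfrak g)\Theta_\pi$ to the space of distributions, and $U(\mathfrak g)\Theta_\pi$ has an infinitesimal character. By Kostant's theorem [20], the tensor product of a finite dimensional module with a module having an infinitesimal character is annihilated by an ideal of finite codimension in $Z$. Hence $\varphi\Theta_\pi$ is $Z$-finite. $\square$

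## 9. Non-degenerate orbits

Let $H'=H$ be reductive and let $\chi=1$. In this section all Lie algebras are complexified, and $X$ need not be real spherical.

Choose a compact real form $\mathfrak u$ of $\mathfrak g$ such that $\mathfrak u\cap\mathfrak h$ is a real form of $\mathfrak h$. Fix an invariant symmetric bilinear form on $\mathfrak g$ which is definite on $\mathfrak u$, and let $\mathfrak q=\mathfrak h^\perp$. After translation to the base point, the conormal space at $g\mathbf H$ of the $\mathbf H$-orbit through this point is
$$N(g)=\mathfrak q\cap\operatorname{Ad}(g^{-1})\mathfrak q .$$
The orbit is non-degenerate if and only if $\operatorname{Ad}(\mathbf H)N(g)$ is dense in $\mathfrak q$.

**Lemma 9.1.** *(i) If $X$ is symmetric, then every semisimple orbit is non-degenerate.*

*(ii) In general, all orbits in a non-empty Zariski open subset of $\mathbf X$ are semisimple and non-degenerate.*

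**Proof.** (i) We may take the bilinear form to be $\sigma$-invariant. Then $\mathfrak q$ is the $-1$ eigenspace of $\sigma$. Let $\mathbf T$ be a maximal torus among those on which $\sigma$ acts by inversion. By Richardson [24], the orbit of $g\mathbf H$ is closed if and only if $g\in\mathbf G^\sigma\mathbf T\mathbf G^\sigma$. For $g=h_1th_2$ of this form, $N(g)$ contains the Cartan subspace $\operatorname{Ad}(h_2^{-1})\mathfrak t$ of $\mathfrak q$. The $\mathbf H$-conjugates of a Cartan subspace are dense in $\mathfrak q$.

(ii) By Luna's theorem [22], the closed $\mathbf H$-orbits in $\mathbf X$ fill a set containing a non-empty Zariski open subset.

Let $\mathbf G'\subset\mathbf G$ be the open set on which the orbit of $g\mathbf H$ has maximal dimension. Over $\mathbf G'$ the spaces $N(g)$ form a vector bundle. Consider the set of $g\in\mathbf G'$ such that
$$[\mathfrak h,\xi]+N(g)=\mathfrak q\quad\text{for some }\xi\in N(g). \tag{9.1}$$
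This set is Zariski open and bi-invariant under $\mathbf H$. Condition (9.1) says that the action map $\mathbf H\times N(g)\to\mathfrak q$ is a submersion at $(e,\xi)$, and hence it implies non-degeneracy. It suffices to show that the set is non-empty.

Since $\mathfrak q\cap\mathfrak u$ is Zariski dense in $\mathfrak q$, it contains an element $Y$ for which $\dim[\mathfrak h,Y]$ is maximal. The space $[\mathfrak h,Y]$ is the complexification of a subspace of $\mathfrak u$. It is therefore complementary to its orthogonal space in $\mathfrak q$.

The map $\mathfrak q\to\mathbf X$ given by $\xi\mapsto\exp(\xi)\mathbf H$ is equivariant, and it is a local isomorphism at $0$. Hence, for small $t\ne0$, the element $g_t=\exp(tY)$ belongs to $\mathbf G'$, and the corresponding orbit has dimension $\dim[\mathfrak h,Y]$. Its tangent space, translated to the base point, is the image of the map
$$\mathfrak h\ni V\longmapsto t^{-1}\operatorname{pr}_{\mathfrak q}\operatorname{Ad}(g_t^{-1})V=[V,Y]+O(t).$$
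The rank of this map does not drop at $t=0$. Thus the tangent spaces converge to $[\mathfrak h,Y]$, and the spaces $N(g_t)$ converge to its orthogonal complement in $\mathfrak q$. Moreover $Y\in N(g_t)$. It follows that (9.1) holds for $g=g_t$ and $\xi=Y$, when $t\neq0$ is small. $\square$

**Proof of Corollary 3.3.** Part (i) and the real spherical case of (ii) follow from Theorem 3.2 and Lemma 9.1.

Assume next that some vector in $\mathfrak g/\mathfrak h$ has finite stabilizer. Then there is $\xi\in\mathfrak q$ whose centralizer meets $\mathfrak h$ trivially. By taking orthogonal complements we find $[\mathfrak g,\xi]+\mathfrak q=\mathfrak g$. Hence $\operatorname{Ad}(\mathbf G)\mathfrak q$ is dense in $\mathfrak g$. By Lemma 9.1(ii), for generic $g$ the double coset $\mathbf Hg\mathbf H$ is closed and $\operatorname{Ad}(\mathbf G)N(g)$ is dense in $\mathfrak g$.

This means that $HgH$ is a non-degenerate semisimple orbit of $H\times H$ in $G$, where $G$ is regarded as a symmetric space for $G\times G$. We apply Theorem 3.2 to this space. Distributions on $G$ which are bi-invariant under $H$ correspond to $H$-invariant distributions on $X$, and the correspondence preserves orbital integrals and $Z$-finiteness. This completes the proof of (ii).

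In all cases the orbits under consideration are closed and fill a set of full measure. The measure $dx$ therefore disintegrates into their invariant measures, and $\int_XF\psi\,dx=0$ for every invariant locally integrable function $F$. The last assertion of the corollary now follows from the Hahn–Banach theorem. $\square$

## 10. Further remarks

The formula (3.1) is less explicit than those of [9], [13] and [14]. The polynomial $\varphi$ depends on the orbit, through the Bernstein polynomials of Section 5, and we have not computed the distributions $\Theta_\pi$. On the other hand, the representations which occur are under control. By Kostant's theorem, the infinitesimal characters in $\varphi\Theta_\pi$ are obtained from that of $\Theta_\pi$ by adding weights of the fixed finite dimensional module $V$ of Section 8.

Corollary 3.3 gives a positive answer to the archimedean question of [1], for $H$-invariant distributions on a symmetric space $G/H$, whenever the semisimple orbital integrals span a dense subspace of these distributions. This geometric property is not proved here, and density of the regular orbital integrals is known to fail for some $p$-adic symmetric spaces [23]. If $u$ is an invariant holonomic distribution of moderate growth which involves non-closed orbits, then Proposition 7.1 still provides a spectral expansion of $zu$. However, Lemma 8.2 is not available for such $u$, and the expansion of $u$ itself remains open.

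## References

[1] A. Aizenbud, D. Gourevitch and E. Sayag, $\mathfrak z$-finite distributions on $p$-adic groups. Adv. Math. **285** (2015), 1376–1414.

[2] E. P. van den Ban and J. J. Kuit, Cusp forms for reductive symmetric spaces of split rank one. Represent. Theory **21** (2017), 467–533.

[3] E. P. van den Ban and H. Schlichtkrull, The Plancherel decomposition for a reductive symmetric space I, II. Invent. Math. **161** (2005), 453–566, 567–628.

[4] E. P. van den Ban and H. Schlichtkrull, A Paley–Wiener theorem for reductive symmetric spaces. Ann. of Math. **164** (2006), 879–909.

[5] E. P. van den Ban and H. Schlichtkrull, A Paley–Wiener theorem for distributions on reductive symmetric spaces. arXiv:math/0511585.

[6] I. N. Bernstein, The analytic continuation of generalized functions with respect to a parameter. Funct. Anal. Appl. **6** (1972), 273–285.

[7] J. Bernstein, On the support of Plancherel measure. J. Geom. Phys. **5** (1988), 663–710.

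[8] J. Bochnak, M. Coste and M.-F. Roy, Real algebraic geometry. Springer 1998.

[9] A. Bouaziz, Formule d'inversion des intégrales orbitales sur les groupes de Lie réductifs. J. Funct. Anal. **134** (1995), 100–182.

[10] P. Delorme, Formule de Plancherel pour les espaces symétriques réductifs. Ann. of Math. **147** (1998), 417–452.

[11] P. Delorme, F. Knop, B. Krötz and H. Schlichtkrull, Plancherel theory for real spherical spaces: construction of the Bernstein morphisms. J. Amer. Math. Soc. **34** (2021), 815–908.

[12] J. Faraut, Distributions sphériques sur les espaces hyperboliques. J. Math. Pures Appl. **58** (1979), 369–444.

[13] P. Harinck, Fonctions orbitales sur $G_{\mathbb C}/G_{\mathbb R}$. Formule d'inversion des intégrales orbitales et formule de Plancherel. J. Funct. Anal. **153** (1998), 52–107.

[14] R. Herb, Fourier inversion of invariant integrals on semisimple real Lie groups. Trans. Amer. Math. Soc. **249** (1979), 281–302.

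[15] R. Hotta, K. Takeuchi and T. Tanisaki, $D$-modules, perverse sheaves, and representation theory. Birkhäuser 2008.

[16] D. Kazhdan, Cuspidal geometry of $p$-adic groups. J. Analyse Math. **47** (1986), 1–36.

[17] F. Knop, A Harish-Chandra homomorphism for reductive group actions. Ann. of Math. **140** (1994), 253–288.

[18] F. Knop, B. Krötz, E. Sayag and H. Schlichtkrull, Simple compactifications and polar decomposition of homogeneous real spherical spaces. Selecta Math. **21** (2015), 1071–1097.

[19] F. Knop, B. Krötz and H. Schlichtkrull, The tempered spectrum of a real spherical space. Acta Math. **218** (2017), 319–383.

[20] B. Kostant, On the tensor product of a finite and an infinite dimensional representation. J. Funct. Anal. **20** (1975), 257–285.

[21] S. Kudla and S. Rallis, A regularized Siegel–Weil formula: the first term identity. Ann. of Math. **140** (1994), 1–80.

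[22] D. Luna, Sur les orbites fermées des groupes algébriques réductifs. Invent. Math. **16** (1972), 1–5.

[23] C. Rader and S. Rallis, Spherical characters on $p$-adic symmetric spaces. Amer. J. Math. **118** (1996), 91–178.

[24] R. W. Richardson, Orbits, invariants, and representations associated to involutions of reductive groups. Invent. Math. **66** (1982), 287–312.

[25] C. Sabbah, Proximité évanescente I, II. Compositio Math. **62** (1987), 283–328; **64** (1987), 213–241.

[26] P. J. Sally and G. Warner, The Fourier transform on semisimple Lie groups of real rank one. Acta Math. **131** (1973), 1–26.
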